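\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Bounds on Linear Sketches for Sparsifying Sums of Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sums of seminorms on $\R^n$ generalize graph cuts, hypergraph cuts, and sums of symmetric or monotone submodular functions. Every such sum has a $(1\pm\eps)$-sparsifier with $\tO(n/\eps^2)$ terms. For hypergraph cuts, Khanna, Putterman and Sudan (FOCS 2024) showed that a linear sketch can find a sparsifier in about the space needed to write one down. We determine what happens for general seminorms: linear sketching has a polynomial cost, and we find its exponent.

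Suppose that the terms come from a known dictionary of $M$ seminorms of rank at most $r$. For $1\le p\le2$, we give a linear sketch of $\tO(nr^{p/2}\log(M)/\eps^2)$ bits that recovers a sparsifier for the sum of their $p$-th powers. We prove a matching lower bound. With one seminorm per ordered hyperedge of arity $r$, the optimal size is $\widetilde\Theta(nr^{1+p/2}/\eps^2)$ bits, tight in $n$, $r$ and $\eps$ simultaneously. For dictionaries of polynomial size, sums of seminorms need $n^{3/2-o(1)}$ bits, whereas $\tO(n)$ bits suffice in insertion-only streams. The separation persists for matroid rank functions and for symmetric submodular hypergraphs, which need $\widetilde\Omega(nr^{4/3}/\eps^2)$ bits.

The sketch replaces each seminorm by its John ellipsoid. The lower bound shows that this loss is unavoidable. It uses terms whose importance depends on the rest of the input, together with a union bound over all linear sketches.
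\end{abstract}

\section{Introduction}

This paper studies how large a linear sketch must be in order to sparsify a sum of seminorms.

Fix $p\in[1,2]$ and a \emph{dictionary} $N_1,\dots,N_M$ of seminorms on $\R^n$. An \emph{input} is a set $S\subseteq[M]$ of at most $m$ terms, and it defines the function
\[
F_S(x)=\sum_{j\in S}N_j(x)^p .
\]
A \emph{$(1\pm\eps)$-sparsifier} is a nonnegatively weighted sum of terms of $S$ that lies in $(1\pm\eps)F_S(x)$ for every $x$. A linear sketch stores a random linear function of the indicator vector $\one_S$, and the sparsifier must be recovered from that value. The main parameter besides $n$ is the largest \emph{rank} $r$ of a term, which is the codimension of its kernel. A term that depends on $r$ coordinates has rank at most $r$.

Hypergraphs are the leading example. Their dictionary has one term $N_e(x)=\max_{u,v\in e}|x_u-x_v|$ for each potential hyperedge, so $\log M\approx r\log n$. The case $p=1$ is cut sparsification and the case $p=2$ is spectral sparsification. In a \emph{submodular hypergraph}, each hyperedge instead charges a submodular function of the way it is split. Symmetric and monotone submodular functions extend to seminorms, so they also fit this setting.

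We briefly recall the history. Graph cut sparsifiers are due to Bencz\'ur and Karger \cite{BK96}, and hypergraph cut sparsifiers of near-linear size to Chen, Khanna and Nagda \cite{CKN20}. Jambulapati, Lee, Liu and Sidford \cite{JLLS23} proved that for $p=1$ \emph{every} sum of seminorms has a sparsifier with $\tO(n/\eps^2)$ terms. Storing it takes $\tO(n\log(M)/\eps^2)$ bits. By the standard merge-and-reduce method, the same space suffices in insertion-only streams.

Linear sketches, which also handle deletions, have matched these bounds one class at a time. Ahn, Guha and McGregor \cite{AGM12} treated graph cuts. Kapralov, Lee, Musco, Musco and Sidford \cite{KLMMS14} treated graph Laplacians and, more generally, dictionaries of rank-one terms with $p=2$. For hypergraph cuts, Guha, McGregor and Tench \cite{GMT15} obtained a size quadratic in $r$. Khanna, Putterman and Sudan \cite{KPS24} reduced it to $\tO(nr\log(m)/\eps^2)$ bits and concluded that, for hypergraphs, linear sketching costs essentially nothing. Khanna, Li and Putterman \cite{KLP25} obtained the same dependence on $n$ and $r$ for spectral hypergraph sparsifiers. This leaves open whether linear sketching is free for all sums of seminorms, or at least for submodular hypergraphs.

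\subsection{Our Results}

We show that it is free for neither class, and we determine the cost for seminorms. Throughout, $\tO$, $\widetilde\Omega$ and $\widetilde\Theta$ hide factors polylogarithmic in $n$, $m$, $1/\eps$ and the condition number $W$ of the input (Definition~\ref{def:cond}). They never hide $\log M$.

\begin{theorem}\label{thm:upper}
For every $p\in[1,2]$, $\eps\in(0,1)$ and dictionary of $M\ge2$ seminorms of rank at most $r$, there is a linear sketch of $\tO(nr^{p/2}\log(M)/\eps^2)$ bits that recovers a $(1\pm\eps)$-sparsifier with probability $1-1/\mathrm{poly}(n)$.
\end{theorem}

The sparsifier has $\tO(nr^{p/2}/\eps^2)$ terms. For $p=1$ it can then be reduced to $\tO(n/\eps^2)$ terms by \cite{JLLS23}.

The factor $r^{p/2}$ comes from John's theorem. The works \cite{KPS24,KLP25} avoid any such factor for hypergraphs, and our main result is that this is impossible in general. The lower bound does not require the output to be a sparsifier, and it uses only cut queries. Say that a sketch \emph{$\eps$-estimates cuts} if, for every input $S$ with $|S|\le(n/\eps)^3$, with probability at least $2/3$ it yields estimates in $(1\pm\eps)F_S(\one_X)$ for all $X\subseteq[n]$ at once.

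\begin{theorem}\label{thm:lower}
There is a constant $C$ with the following property. Let $p\in[1,2]$, $\eps\le1/400$ and $C\log^3(n/\eps)\le r\le n/4$. There is a dictionary of at most $n^r$ seminorms, each depending on at most $r$ coordinates, for which every linear sketch that $\eps$-estimates cuts has size
\[
\Omega\!\left(\frac{nr^{1+p/2}}{\eps^2\log^2(n/\eps)}\right).
\]
All inputs from this dictionary have condition number at most $\sqrt n$.
\end{theorem}

Since $\log M\le r\log n$, the two theorems match in $n$, $r$ and $\eps$. The optimal size is $\widetilde\Theta(nr^{3/2}/\eps^2)$ for sums of seminorms and $\widetilde\Theta(nr^2/\eps^2)$ for sums of their squares. The separation does not depend on having an exponentially large dictionary.

\begin{theorem}\label{thm:poly}
For every $p\in[1,2]$ and $\delta>0$, there is a dictionary of $n^{O_\delta(1)}$ seminorms on $\R^n$ for which every linear sketch that $(1/400)$-estimates cuts has size $\Omega_\delta(n^{1+p/2-\delta})$. All inputs have condition number at most $\sqrt n$.
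\end{theorem}

For $p=1$, these inputs have sparsifiers of $\tO(n)$ bits, and the best linear sketch needs nearly $n^{3/2}$ bits. A polynomial gap appears already for submodular functions.

\begin{theorem}\label{thm:sub}
Let $p=1$, and let $\eps$ and $r$ be as in Theorem~\ref{thm:lower}. There is a dictionary of at most $n^r$ matroid rank functions, each on $r$ of the $n$ vertices, for which every linear sketch that $\eps$-estimates cuts has size $\Omega(nr^{4/3}/(\eps^2\log(n/\eps)))$. The same bound holds for symmetric submodular functions of arity $r+1$ on $n+1$ vertices.
\end{theorem}

The table summarizes the case $p=1$ for terms of arity $r$, with $\log M=\tO(r)$ and $m,W\le\mathrm{poly}(n/\eps)$. Entries are in bits, up to logarithmic factors.
\begin{center}
\begin{tabular}{lcc}
Terms & Insertion-only & Linear sketch\\\hline
hyperedge cuts & $\le nr/\eps^2$ & $\le nr/\eps^2$ \cite{KPS24}\\
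symmetric or monotone submodular & $\le nr/\eps^2$ & between $nr^{4/3}/\eps^2$ and $nr^{3/2}/\eps^2$\\
seminorms & $\le nr/\eps^2$ & $nr^{3/2}/\eps^2$, tight
\end{tabular}
\end{center}

The closest earlier lower bounds concern \emph{weighted} graphs. Following Chen, Khanna and Li \cite{CKL22}, Chen, Chen and Yang \cite{CCY26} showed that spectral sparsification needs polynomially more measurements than cut sparsification when the edge weights themselves form the sketched vector. In our bounds the sketched vector is Boolean and the queries are cuts. Boolean constraint satisfaction under deletions is studied in \cite{BSV26}.

Our results carry over to streams.

\begin{corollary}\label{cor:stream}
There is a (non-uniform) one-pass algorithm with the space bound and guarantee of Theorem~\ref{thm:upper} for streams of insertions and deletions. The three lower bounds hold for every one-pass algorithm that is correct on all turnstile streams, with no limit on their length or on intermediate multiplicities.
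\end{corollary}

\subsection{Conclusion}

For arbitrary seminorms, a linear sketch can do essentially no better than to treat each term as an ellipsoid. The absence of overhead for hypergraphs therefore follows from neither convexity nor submodularity alone.

Several questions remain. For submodular terms we do not close the gap between $r^{4/3}$ and $r^{3/2}$. Our hard dictionaries are random, and our lower bounds do not cover nonlinear algorithms on short streams. Our recovery procedure examines every dictionary entry, and we have not optimized its dependence on $\log m$.

\subsection{Organization}

Section~\ref{sec:overview} describes the proofs, and Section~\ref{sec:prelim} collects definitions and known tools. Section~\ref{sec:sparsify} proves Theorem~\ref{thm:upper} assuming a sampling sketch,which Section~\ref{sec:sampler} constructs. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:stream} treats streams.

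\section{Detailed Technical Overview}\label{sec:overview}

\subsection{Sampling from Ellipsoids}

A seminorm of rank $r$ is within a factor $\sqrt r$ of a Euclidean seminorm $|A_jx|$. For sums of powers of Euclidean seminorms, the right sampling rates are the block Lewis weights \cite{JLLS23,MO25}. Multiplying these rates by $r^{p/2}$ compensates for the approximation.

The weights depend on the input only through one $n\times n$ matrix $P^*$. Given a suitable approximation $P$, we sample at the rates it prescribes by peeling terms off a vector-valued CountSketch \cite{CCF02}, heaviest first. The sample gives a better approximation, and logarithmically many rounds bring us close enough to $P^*$. This combines the refinement chain of \cite{KLMMS14} with the fixed-point iteration of Cohen and Peng \cite{CP15}.

\subsection{Hiding the Importance of a Term}

Split half of the vertices into disjoint blocks of size $s$. We use terms whose support consists of one block and $r-s$ vertices from the other half. Seen alone, a support does not reveal which $s$ of its vertices form the block. There are many possibilities, which we call its \emph{views}.

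The function attached to a support behaves independently on its different views. On an \emph{ordinary} view its values are at most $b\approx\log(n/\eps)$. On a \emph{special} view it takes one of two values of order $s$ on each of $2^{\Omega(s)}$ test sets. A block can then hold about $s/\eps^2$ special terms, a constant fraction of which any accurate estimate must identify. It can hold $(s/b)^p$ times as many ordinary terms without masking the special ones. If a sketch cannot tell the two kinds apart, it has to store a constant fraction of all the terms.

Seminorms allow independent behavior on views of size $s\approx\sqrt r$. Matroids allow $s\approx r^{1/3}$, by a variant of a construction of Balcan and Harvey \cite{BH18}. These two sizes give the exponents in Theorems~\ref{thm:lower} and~\ref{thm:sub}.

\subsection{Lower Bound}

The difficulty is that the sketch is chosen after the dictionary, so it knows which views are special. Moreover, a nonlinear encoder really can compress the input, by computing a sparsifier. The proof must use linearity.

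We use it only through counting. A linear sketch with $k$ bits is described by $k$ bits per dictionary entry. Each entry has far more than $k$ views, and we label them at random. Our input distribution does not depend on the labels, so neither does the set of terms that a fixed sketch reveals. A concentration bound, strong enough for a union bound over all sketches, then shows that no sketch favors special terms. Counting arguments of a similar spirit bound the minrank of random graphs \cite{GRW18}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $|x|$ is the Euclidean norm, and $c,C$ denote positive absolute constants that may change between uses.

\subsection{Linear Sketches and Dictionaries}

\begin{definition}
A \emph{linear sketch of size $k$} is a random choice of an abelian group of order at most $2^k$ and of elements $g_1,\dots,g_M$ of that group. On input $S$ it stores $\sum_{j\in S}g_j$. The decoder knows the dictionary and the random choices, and is otherwise unrestricted.
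\end{definition}

This includes sketches over finite fields. It also includes integer matrices whose measurements fit in $k$ bits in total, since each counter can be kept modulo its range.

\begin{definition}\label{def:cond}
An input $S$ has \emph{condition number at most $W\ge1$} if $N_j(x)\le W|x|$ for all $j\in S$ and all $x$, and $F_S(x)\ge(|x|/W)^p$ for all $x$ orthogonal to the subspace $\ker F_S=\{z:F_S(z)=0\}$.
\end{definition}

Let $f$ be submodular with $f(\emptyset)=0$. Define
\[
N(x)=\int_{-\infty}^{\infty}f(\{v:x_v>\theta\})\,d\theta
\quad\text{or}\quad
N(x)=\int_0^\infty f(\{v:|x_v|>\theta\})\,d\theta,
\]
according to whether $f$ is symmetric or monotone. By convexity of the Lov\'asz extension, $N$ is a seminorm with $N(\one_X)=f(X)$; see \cite{JLLS23}. The next claim shows that Theorem~\ref{thm:upper} applies to such terms with the usual dependence on the range of their values.

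\begin{claim}
Suppose that the terms are all symmetric or all monotone, with integer values at most $W_0$. Then every input has condition number at most $\max(2W_0,m\sqrt n)$.
\end{claim}
\begin{proof}
Clearly $N_j(x)\le2W_0|x|$. It suffices to show that $\sum_{j\in S}N_j(x)\ge\|x\|_\infty$ when $0\ne x\perp\ker F_S$. In the monotone case, a largest coordinate $v$ of $x$ has $f_j(\{v\})\ge1$ for some $j\in S$, which is enough.

In the symmetric case, the sets of total value zero are closed under union, intersection and complement. The vector $x$ has mean zero on each atom of this family, so its values on some atom span an interval of length at least $\|x\|_\infty$. Every threshold inside that interval splits the atom, and so gives a level set of total value at least one.
\end{proof}

\subsection{Concentration and Covering Bounds}

\begin{fact}[Matrix Bernstein \cite{Tro12}]\label{fact:matrix}
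Let $X_i$ be independent $n\times n$ matrices with $0\preceq X_i\preceq I$ and $\E\sum X_i\preceq\mu I$. For $0<\gamma\le1$, we have $\Pr[\|\sum X_i-\E\sum X_i\|\ge\gamma\mu]\le2ne^{-\gamma^2\mu/3}$.
\end{fact}

\begin{fact}[Dual Sudakov inequality \cite{LT91}]\label{fact:sudakov}
Let $\|\cdot\|$ be a norm, let $P\succ0$, and let $g$ be a centered Gaussian with covariance $P^{-1}$. The set $\{z:z^TPz\le a^2\}$ can be covered by $\exp(C(a\,\E\|g\|/s)^2)$ balls of radius $s$ in $\|\cdot\|$.
\end{fact}

\begin{fact}[Dudley's inequality \cite{Ver18}]\label{fact:dudley}
Let $(\mathcal B,d)$ be a metric space with diameter at most $D$ and covering numbers $\mathcal N(u)$. Let $a:\mathcal B\to\R^m$ vanish at some point and satisfy $|a(x)-a(y)|\le d(x,y)$. For a uniform sign vector $\xi$ and $q\ge1$,
\[
\Big\|\sup_x|\langle\xi,a(x)\rangle|\Big\|_{L_q}\le C\Big(\int_0^D\sqrt{\log\mathcal N(u)}\,du+D\sqrt q\Big).
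\]
\end{fact}

\begin{fact}[Reverse Chernoff bound]\label{fact:anti}
For $0\le z\le y/4$, a sum of $y$ independent uniform signs is at least $z$ with probability at least $c\exp(-Cz^2/y)$.
\end{fact}

\section{Linear Sketching Sparsifiers}\label{sec:sparsify}

\subsection{Sampling Rates and the Sampling Sketch}

We discard dictionary entries that are identically zero or that violate $N_j(x)\le W|x|$. By John's theorem, each remaining entry has a matrix $A_j\in\R^{r\times n}$ with
\[
N_j(x)\le|A_jx|\le\sqrt r\,N_j(x).
\]
Put $Q_j=A_j^TA_j$, $\rho=r^{p/2}$ and $\lambda=1/(nW^2)$. Fix the input $S$. For $P\succ0$, define
\[
\tau_j(P)=\big(\tr P^{-1}Q_j\big)^{p/2},\qquad T(P)=\sum_{j\in S}\tau_j(P)^{1-2/p}Q_j .
\]
Directly from the definitions,
\begin{equation}\label{eq:basic}
Q_j\preceq\tau_j(P)^{2/p}P,\qquad\sum_{j\in S}\tau_j(P)=\tr P^{-1}T(P).
\end{equation}
Since $1\le p\le2$, we also have, for $\gamma\ge1$,
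\begin{equation}\label{eq:mono}
P\preceq\gamma P'\quad\Longrightarrow\quad T(P)\preceq\gamma^{1-p/2}T(P')\preceq\sqrt\gamma\,T(P').
\end{equation}

Call $P$ \emph{admissible} if $P\succeq\lambda I$ and $T(P)\preceq16P$. In that case $\sum_{j\in S}\tau_j(P)\le16n$. We use the following theorem, whose proof is in Section~\ref{sec:sampler}.

\begin{theorem}[Sampling sketch]\label{thm:sampler}
Let $\delta\in(0,1/2)$ and $K\ge C\log(nm/\delta)$. There is a linear sketch of size $nK\log(M)\cdot\mathrm{polylog}(n,m,W,K,1/\delta)$, whose randomness includes independent uniform numbers $u_1,\dots,u_M\in[0,1]$, with the following guarantee. Given an admissible $P$ that is independent of this randomness, with probability $1-\delta$ it returns exactly
\[
\{j\in S:u_j\le\pi_j\},\qquad\text{where }\pi_j=\min(1,K\tau_j(P)).
\]
\end{theorem}

\subsection{Finding the Sampling Rates}

Let $\Lambda=4m^2n^2W^2$ and $P_0=\Lambda I$. Since $\tr Q_j\le n^2W^2$, each $\tau_j(P_0)$ is at most $1/(2m)$. By \eqref{eq:basic}, $T(P_0)\preceq P_0/2$. Thus $P_0$ is admissible and $T(P_0)+\lambda I\preceq P_0$. By \eqref{eq:mono}, iterating $P\mapsto T(P)+\lambda I$ from $P_0$ gives a decreasing sequence bounded below by $\lambda I$. Its limit satisfies
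\[
P^*=T(P^*)+\lambda I .
\]

\medskip\noindent\textbf{Algorithm 1 (Sparsify).} Each step uses an independent sampling sketch.
\begin{enumerate}
\item Repeat the following for $i=0,1,\dots,O(\log(\Lambda/\lambda))$. Draw a sample using $P_i$ and $K=C\log(nm/\delta)$, and set
\[
\widehat T_i=\sum_{j\text{ sampled}}\pi_j^{-1}\tau_j(P_i)^{1-2/p}Q_j,\qquad
P_{i+1}=\tfrac12P_i+\tfrac18\widehat T_i+\tfrac12\lambda I .
\]
\item Draw a sample using the last matrix and $K=C\rho\eps^{-2}\log^3(nm/\delta)$. Return its terms with weights $1/\pi_j$.
\end{enumerate}

\begin{claim}\label{clm:iterate}
Except with probability $2\delta$ per round, every $P_i$ is admissible, and the last matrix $P$ satisfies $\tau_j(P)\ge\tau_j(P^*)/4$ for all $j$.
\end{claim}
\begin{proof}
Suppose that $P_i$ is admissible. The terms of $\widehat T_i$ with $\pi_j=1$ are not random, and each other term is at most $P_i/K$ by \eqref{eq:basic}. Fact~\ref{fact:matrix}, with $\mu=16K$ and $\gamma=1/16$, gives $-P_i\preceq\widehat T_i-T(P_i)\preceq P_i$ except with probability $\delta$. On this event,
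\[
\tfrac18T(P_i)\preceq P_{i+1}\preceq\tfrac58P_i+\tfrac18T(P_i)+\tfrac12\lambda I\preceq4P_i .
\]
Hence $T(P_{i+1})\preceq2T(P_i)\preceq16P_{i+1}$. Also $P_{i+1}\succeq\lambda I$, so $P_{i+1}$ is admissible.

If $P_i\preceq\gamma P^*$ with $\gamma\ge1$, the same display and \eqref{eq:mono} give $P_{i+1}\preceq(3\gamma/4+1/2)P^*$. We start from $\gamma=\Lambda/\lambda$, so after $O(\log(\Lambda/\lambda))$ rounds $P\preceq4P^*$. This implies the bound on $\tau_j(P)$.
\end{proof}

\subsection{Sparsification}

The next lemma follows the entropy method of Bourgain, Lindenstrauss and Milman \cite{BLM89}, in the form used for sums of norms in \cite{JLLS23}. Write $\tau_j^*=\tau_j(P^*)$.

\begin{lemma}\label{lem:chain}
Let $K\ge C\rho\eps^{-2}\log^3(nm/\delta)$. Keep each $j\in S$ independently with probability $\pi_j\ge\min(1,K\tau_j^*)$, and give it weight $1/\pi_j$. The resulting sum $\widetilde F$ is a $(1\pm\eps)$-sparsifier with probability $1-\delta$.
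\end{lemma}
\begin{proof}
Both $F_S$ and $\widetilde F$ are invariant under translation by $\ker F_S$. It therefore suffices to bound
\[
Y=\sup_{x\in\mathcal B}|\widetilde F(x)-F_S(x)|,\qquad\mathcal B=\{x\perp\ker F_S:F_S(x)\le1\}.
\]
Define
\[
G(z)=\sum_{j\in S}|A_jz|^p+\lambda^{p/2}\|z\|_p^p,\qquad
\|z\|_*=\max\Big(\max_{j\in S}\frac{|A_jz|}{(\tau_j^*)^{1/p}},\ \sqrt\lambda\|z\|_\infty\Big).
\]
By \eqref{eq:basic} and the equation for $P^*$,
\begin{equation}\label{eq:interp}
\|z\|_*^2\le z^TP^*z\le G(z)\|z\|_*^{2-p}.
\end{equation}
By the choice of $\lambda$, we have $G\le\rho+1\le R^p$ on $\mathcal B$, where $R=(2\rho)^{1/p}$. Since $G^{1/p}$ is a norm, $G(x-y)\le(2R)^p$ for $x,y\in\mathcal B$. In particular, $\mathcal B$ has $*$-diameter at most $2R$.

\emph{Covering numbers.} Let $g$ be a centered Gaussian with covariance $(P^*)^{-1}$. Each of the at most $m+n$ quantities in the maximum defining $\|g\|_*$ is the length of a centered Gaussian vector with second moment at most one. So $\E\|g\|_*\le C\sqrt{\log(m+n)}$.

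By \eqref{eq:interp}, a subset of $\mathcal B$ with $*$-diameter at most $s$ lies in a translate of $\{z:z^TP^*z\le(2R)^ps^{2-p}\}$. Fact~\ref{fact:sudakov} splits it into $\exp(C(R/s)^p\log(m+n))$ pieces of $*$-diameter at most $s/2$. Start at $s=2R$, iterate, and sum the resulting geometric series. For the metric $\|x-y\|_*^{p/2}$, whose diameter is at most $D=(2R)^{p/2}$, this gives the first of the two bounds in
\[
\log\mathcal N(u)\le C\min\Big(\frac{D^2\log(m+n)}{u^2},\ n\log\frac{2D}{u}\Big),\qquad 0<u\le D.
\]
The second is the usual volume bound. Using the first above $D/n$ and the second below it, the entropy integral is at most $CD\sqrt{\log(m+n)}\log(2n)$.

\emph{Chaining.} Condition on the sample. Let $a(x)$ have a coordinate $N_j(x)^p/\pi_j$ for each sampled $j$ with $\pi_j<1$. For $\alpha,\beta\ge0$ and $p\le2$ we have $(\alpha^p-\beta^p)^2\le2|\alpha-\beta|^p(\alpha^p+\beta^p)$. Also $N_j(x-y)^p/\pi_j\le\|x-y\|_*^p/K$ for these $j$. Hence, for $x,y\in\mathcal B$,
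\[
|a(x)-a(y)|^2\le\frac{2\|x-y\|_*^p}{K}\big(\widetilde F(x)+\widetilde F(y)\big)\le\frac{4(1+Y)}{K}\|x-y\|_*^p .
\]
Take $q=2+\ln(1/\delta)$. Symmetrization and Fact~\ref{fact:dudley} give
\[
\|Y\|_{L_q}\le C\sqrt{\rho/K}\,\Big(\sqrt{\log(m+n)}\log(2n)+\sqrt q\Big)\sqrt{1+\|Y\|_{L_q}}\le\frac{\eps}{10}\sqrt{1+\|Y\|_{L_q}} .
\]
As $Y$ is bounded, it follows that $\|Y\|_{L_q}\le\eps/e$. Markov's inequality gives $\Pr[Y>\eps]\le e^{-q}\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run Algorithm 1 with $\delta=1/(\mathrm{poly}(n)\log(\Lambda/\lambda))$. Correctness follows from Claim~\ref{clm:iterate}, Theorem~\ref{thm:sampler} and Lemma~\ref{lem:chain}. We store $O(\log(2nmW))$ sampling sketches, each with $K=\tO(\rho/\eps^2)$, which gives the size bound. The last sample has expected size at most $16nK$, and size $O(nK)$ with high probability.
\end{proof}

\section{Peeling Approach to Theorem~\ref{thm:sampler}}\label{sec:sampler}

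\subsection{Testing a Single Term}

\begin{lemma}\label{lem:point}
Let $K\ge1$ and $\eta,\delta\in(0,1)$. There is a linear sketch of size $O(nK\log(M/\delta)\log(2nmWK/\eta))$ with the following guarantee. Let the sketched set be $U$, with $|U|\le m$. Let $P$ be independent of the sketch, with $P\succeq\eta I$ and $P\succeq\sum_{i\in U}Q_i$. With probability $1-\delta$, the decoder correctly decides whether $j\in U$ for every $j\in[M]$ with $\tr P^{-1}Q_j\ge1/K$.
\end{lemma}
\begin{proof}
One repetition hashes $[M]$ uniformly into $\lceil128K\rceil$ buckets. It sets $v_i=A_i^T\xi_i$ for independent sign vectors $\xi_i$, and stores in each bucket the sum of the $v_i$ over the members of $U$ in that bucket. Write $\langle x,y\rangle=x^TP^{-1}y$.

Fix $j$ as in the statement. Call the repetition \emph{useful} if $\langle v_j,v_j\rangle\ge1/(2K)$, which the decoder can check. This quadratic form has mean $\tr P^{-1}Q_j$ and second moment at most three times its squared mean. By the Paley--Zygmund inequality, the repetition is useful with probability at least $1/12$.

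Let $y$ be the content of the bucket of $j$. Given a useful $v_j$, the ratio $\langle v_j,y\rangle/\langle v_j,v_j\rangle$ has mean $\one[j\in U]$ and variance at most
\[
\frac{\sum_{i\in U}v_j^TP^{-1}Q_iP^{-1}v_j}{128K\langle v_j,v_j\rangle^2}\le\frac1{128K\langle v_j,v_j\rangle}\le\frac1{64}.
\]
It is therefore within $1/4$ of its mean with probability at least $3/4$.

To obtain finite counters, round each stored $v_i$ to a grid of spacing $\beta$. This changes the ratio by at most $m\beta\sqrt{2nK/\eta}$, and we choose $\beta$ to make this $1/8$. Since $|v_i|\le rW$, each counter needs $O(\log(2nmWK/\eta))$ bits. Take $O(\log(M/\delta))$ repetitions and a majority vote over the useful ones. A union bound over $j$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sampler}}

For each integer $\ell$ from $-\lceil\log(16nK)\rceil$ to $\ell_{\max}=\lceil\log(3m/\delta)\rceil$, store an independent sketch from Lemma~\ref{lem:point}, with parameter $128K$, of the set $\{j\in S:u_j\le2^{-\ell}\}$. This is linear in $\one_S$. Write $\tau_j=\tau_j(P)$.

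We process the levels in increasing order. The invariant is that, before level $\ell$, we know all $j\in S$ with $u_j\le2^{-\ell}$ and $K\tau_j>2^{-\ell}$. It holds at the start because $\tau_j\le16n$ for $j\in S$. Subtracting these known terms leaves a sketch of
\[
U_\ell=\{j\in S:u_j\le2^{-\ell},\ \tau_j\le\theta\},\qquad\theta=2^{-\ell}/K .
\]
This set does not depend on the buckets or signs of any level.

A term with $\tau_j\le\theta$ enters $U_\ell$ with probability at most $K\theta$. It satisfies both $Q_j\preceq\theta^{2/p}P$ and $Q_j\preceq\theta^{2/p-1}\tau_j^{1-2/p}Q_j$. Therefore
\[
\E\sum_{j\in U_\ell}Q_j\preceq K\theta^{2/p}T(P)\preceq16K\theta^{2/p}P .
\]
By Fact~\ref{fact:matrix}, $\sum_{j\in U_\ell}Q_j\preceq P':=32K\theta^{2/p}P$ except with probability $2ne^{-5K}$. Every dictionary entry with $\tau_j>\theta/2$ has $\tr(P')^{-1}Q_j\ge1/(128K)$. So Lemma~\ref{lem:point} finds all such members of $U_\ell$, which restores the invariant. The value $\eta=\lambda(2^{-\ell_{\max}}/K)^2$ works at every level.

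Except with probability $\delta/3$, all $j\in S$ have $u_j>2^{-\ell_{\max}}$. In that case each $j\in S$ with $u_j\le\pi_j$ is found at the level for which $2^{-\ell-1}<K\tau_j\le2^{-\ell}$. We return the terms found that satisfy $u_j\le\pi_j$. Dividing the remaining failure probability among the levels proves the theorem. \qed

\section{Lower Bounds on Linear Sketches for Sums of Norms}\label{sec:lower}

\subsection{Preliminaries}

We first build functions whose restrictions to many sets can be prescribed independently.

\begin{definition}
The \emph{excess} of sets $V_1,\dots,V_i$ is $\sum_j|V_j|-|\bigcup_jV_j|$. A family is \emph{$(b,d)$-scattered} if any $i$ of its members, for $1\le i\le d$, have excess at most $b(i-1)/2$. A matroid is \emph{$b$-free} if its rank function satisfies $\phi(X)\ge\min(|X|,b)$ for all $X$.
\end{definition}

Replacing sets by subsets cannot increase their excess.

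\begin{claim}\label{clm:design}
If $b\ge4$, $2s\le u$ and $s^2d\le bu/100$, then there is a $(b,d)$-scattered family of $\lfloor2^{b/4}\rfloor$ subsets of $[u]$, each of size $s$.
\end{claim}
\begin{proof}
Choose the sets independently and uniformly. Fix $i$ of them, with $2\le i\le d$, and expose their elements one at a time. Each element repeats an earlier one with conditional probability at most $2si/u$. A violation needs at least $h=\lceil bi/4\rceil$ repeats, which has probability at most
\[
\binom{si}{h}\Big(\frac{2si}{u}\Big)^h\le\Big(\frac{8es^2i}{bu}\Big)^h\le2^{-bi/2}.
\]
The union bound over all subfamilies is at most $\sum_{i\ge2}2^{-bi/4}<1$.
\end{proof}

The second part of the next lemma adapts the truncated matroids of Balcan and Harvey \cite{BH18} so that each prescribed restriction can be an arbitrary $b$-free matroid.

\begin{lemma}[Gluing]\label{lem:glue}
Let $1\le b\le s$ be integers. Let $(V_j)$ be a $(b,d)$-scattered family of $s$-subsets of a set $e$, and let $\phi_j$ be the rank function of a $b$-free matroid on $V_j$.
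\begin{enumerate}
\item If $d\ge2$, there is a seminorm $N$ on $\R^e$ with $N(\one_X)=\phi_j(X)$ for all $j$ and $X\subseteq V_j$.
\item If $d\ge2\lceil2s/b\rceil$, there is a $b$-free matroid on $e$ whose restriction to each $V_j$ is $\phi_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, let $N(x)$ be the maximum of $\sum_{v\in I}|x_v|$ over all $j$ and all independent sets $I$ of $\phi_j$. For $X\subseteq V_j$, the index $j$ contributes $\phi_j(X)$. Any other index contributes at most $\min(|X|,b/2)\le\phi_j(X)$.

For the second part, put $a=\lceil2s/b\rceil$ and $\nu_j(Y)=|Y|-\phi_j(Y)$. The function $\nu_j$ is nondecreasing and supermodular. A \emph{selection} is a tuple $\mathbf Y=(Y_j)$ with $Y_j\subseteq V_j$, and $j$ is \emph{active} in it if $\nu_j(Y_j)>0$. Define
\[
h(X,\mathbf Y)=\Big|X\cup\bigcup_jY_j\Big|-\sum_j\nu_j(Y_j).
\]
Let $f(X)$ be the minimum of $s$ and of all values $h(X,\mathbf Y)$ for selections with at most $a$ active indices. Emptying an inactive set does not increase $h$, so in this minimum we may take the inactive sets to be empty.

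An active set is dependent, so it has $\phi_j(Y_j)\ge b$. A selection with $i$ active indices, where $1\le i\le2a$, therefore satisfies
\[
h(X,\mathbf Y)\ge bi-b(i-1)/2=b(i+1)/2 .
\]
This has two consequences. First, $\min(|X|,b)\le f(X)\le|X|$. Second, $f(X)\le h(X,\mathbf Y)$ for every selection with at most $2a$ active indices, because $h\ge s$ when $a<i\le2a$.

The function $f$ is monotone and integer-valued. To check submodularity, take $X$ and $X'$. If either has value $s$, monotonicity suffices. Otherwise take optimal selections $\mathbf Y,\mathbf Y'$ whose inactive sets are empty. Their coordinatewise union and intersection each have at most $2a$ nonempty sets. Since $h$ is jointly submodular,
\[
f(X)+f(X')\ge h(X\cup X',\mathbf Y\cup\mathbf Y')+h(X\cap X',\mathbf Y\cap\mathbf Y')\ge f(X\cup X')+f(X\cap X').
\]
Thus $f$ is the rank function of a $b$-free matroid.

Finally, let $X\subseteq V_j$. Selecting only $Y_j=X$ gives $f(X)\le\phi_j(X)$. For the converse, take a selection with at most $a$ active indices. Apply the excess bound to $X\cup Y_j$ and the other active sets, which are at most $a+1\le d$ sets in all. This gives
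\[
h(X,\mathbf Y)\ge|X\cup Y_j|-\nu_j(Y_j)+\sum_{i\ne j\text{ active}}\big(\phi_i(Y_i)-b/2\big)\ge\phi_j(X\cup Y_j)\ge\phi_j(X).
\]
Also $s\ge\phi_j(X)$, so $f(X)=\phi_j(X)$.
\end{proof}

\begin{corollary}\label{cor:tests}
Let $s$ be sufficiently large, and put $w=2\lfloor s/3200\rfloor$ and $\Gamma=\lfloor2^{w/8}\rfloor$. Every $s$-set $V$ has \emph{test sets} $X_1,\dots,X_\Gamma\subseteq V$ of size $w$ with the following property. For every $\chi\in\{\pm1\}^\Gamma$, some $(w/2)$-free matroid on $V$ gives $X_i$ rank $w$ if $\chi_i=1$ and rank $w/2$ if $\chi_i=-1$.
\end{corollary}
\begin{proof}
Claim~\ref{clm:design} gives a $(w/2,8)$-scattered family of $w$-subsets of $V$. Put a uniform matroid of the required rank on each, and apply the second part of Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Lower Bound from a Frame}

All three lower bounds use the following structure.

\begin{definition}
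A \emph{frame} on $[n]$ with parameters $(M,B,s,H,L)$ consists of:
\begin{enumerate}
\item \emph{Supports} $e_1,\dots,e_M\subseteq[n]$, each with a family of $s$-subsets called its \emph{views}.
\item A distribution on \emph{contexts}. A context specifies $B$ disjoint $s$-sets, called \emph{blocks}, and a set of exactly $H$ \emph{candidates} $j\in[M]$ for each block $V$. For each such $j$, the block $V$ is a view of $e_j$, and $e_j$ is disjoint from the other blocks.
\end{enumerate}
We require the following spread condition. Draw a context, a uniform block $V$ of it, and a uniform candidate $j$ for $V$. Then each pair $(j,V)$ has probability at most $1/(ML)$.
\end{definition}

\begin{theorem}\label{thm:frame}
Let $p\in[1,2]$, $\eps\le1/400$ and $Z=n/\eps$, and let $b\ge1$ be an integer. Take a frame with $M\le2^{n^2}$, $H\ge Z^{12}$, $L\ge Z^{12}$ and $s\ge C\max(b,\log Z)$. One can assign a $b$-free matroid $\phi_{j,V}$ to each view $V$ of each $e_j$ so that the following holds.

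Suppose that each $N_j$ depends only on the coordinates in $e_j$, and that $N_j(\one_X)=\phi_{j,V}(X)$ whenever $X$ is a subset of a view $V$ of $e_j$. Then every linear sketch that $\eps$-estimates cuts has size
\[
\Omega\big(Bs\,(s/b)^p\log(H)/\eps^2\big).
\]
\end{theorem}

We prove the theorem in the rest of this subsection. Fix test sets for every $s$-set, as in Corollary~\ref{cor:tests}. For a small constant $c_0>0$, put
\[
q=\lfloor c_0s/\eps^2\rfloor,\qquad t=\lfloor(w/b)^p\rfloor,\qquad m=Bqt.
\]
Then $q\le Z^2$ and $m\le Z^3$. The constant $C$ is chosen after $c_0$. It ensures that $b\le w/2$, and that $q$ and $\log\Gamma$ are large multiples of $\log Z$.

\paragraph{The dictionary.} Label each pair $(j,V)$ independently: it is \emph{special} with probability $1/t$, and \emph{ordinary} otherwise. Also give each pair an independent uniform vector $\chi^{j,V}\in\{\pm1\}^\Gamma$. An ordinary pair receives the uniform matroid of rank $b$. A special pair receives the matroid that Corollary~\ref{cor:tests} provides for $\chi^{j,V}$.

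\paragraph{The input.} Draw a context. Give each block $qt$ \emph{slots}, and fill each slot with an independent uniform candidate for its block. Let $J_i$ be the content of slot $i$. This distribution does not depend on the labels or signs. A slot of block $V$ is special if the pair $(J_i,V)$ is special. A filling is \emph{regular} if its $m$ entries are distinct and every block has between $q/2$ and $2q$ special slots. A regular filling is a legal input.

\medskip
We now establish three properties of the random dictionary.

\begin{claim}\label{clm:regular}
With probability at least $9/10$ over the labels, a random filling is regular with probability at least $9/10$.
\end{claim}
\begin{proof}
Two entries coincide with probability at most $m^2/H$. For a fixed filling with distinct entries, the number of special slots in a block is binomial with mean $q$. The overall probability of irregularity is thus at most $Z^{-6}+2Be^{-q/8}\le1/100$. Apply Markov's inequality.
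\end{proof}

\begin{claim}\label{clm:separate}
With probability at least $9/10$ over the signs, the following holds. Suppose that two regular fillings of one context admit common $(1\pm\eps)$-estimates on all test sets of a block $V$. Then they share at least $q/4$ special terms in $V$.
\end{claim}
\begin{proof}
Fix $V$, a set $I$ of indices that have $V$ as a view, with $q/4\le|I|\le4q$, and signs $(\zeta_j)_{j\in I}$. Put $z=25\eps q$, so that $z\le|I|/4$. By Fact~\ref{fact:anti}, each test $i$ satisfies $\sum_{j\in I}\zeta_j\chi_i^{j,V}\ge z$ with probability at least $c\exp(-C'\eps^2q)$, for an absolute constant $C'$. For small $c_0$ this is at least $\Gamma^{-1/2}$. So no test satisfies the inequality with probability at most $\exp(-\sqrt\Gamma)$.

There are at most $2^n(2M+1)^{4q}\le\exp(Z^5)$ choices of $(V,I,\zeta)$, and $\sqrt\Gamma\ge Z^6$. With probability at least $9/10$, a suitable test therefore exists for every choice. Assume this from now on.

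Let $F,F'$ be the functions of the two fillings. Terms of other blocks vanish on subsets of $V$. On each test set, $F$ and $F'$ are at most $qtb^p+2qw^p\le3qw^p$. Common estimates therefore force $|F-F'|\le6\eps qw^p$ on every test set.

Let $I$ be the symmetric difference of the two sets of special terms in $V$. An ordinary term contributes exactly $b^p$ on every test set. Hence, for suitable signs $\zeta_j$ and a number $\kappa$ independent of $i$,
\[
F(\one_{X_i})-F'(\one_{X_i})=\kappa+\frac{w^p-(w/2)^p}{2}\sum_{j\in I}\zeta_j\chi_i^{j,V}.
\]
If $|I|\ge q/4$, the sum is at least $z$ for one test and at most $-z$ for another. The left side then varies by at least $zw^p/2>12\eps qw^p$, a contradiction. So $|I|<q/4$. Each filling has at least $q/2$ special terms in $V$, and the claim follows.
\end{proof}

Now consider a deterministic sketch of size $k$, and let $\sigma=\sum_ig_{J_i}$ be its value. Define the posterior probabilities
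\[
\alpha_i(j)=\Pr[J_i=j\mid\text{context},\sigma].
\]
Slot $i$ is \emph{revealed} if $\alpha_i(J_i)\ge H^{-1/2}$. This notion involves neither the decoder nor the labels.

\begin{claim}\label{clm:reveal}
With probability at least $9/10$ over the labels, the following holds for all $k\le Z^5$ and all deterministic linear sketches of size $k$. The expected number of slots that are both special and revealed is at most
\[
1+\frac{2(k+m)}{t\log H}.
\]
\end{claim}
\begin{proof}
Fix a sketch. Given the context, the $J_i$ are independent and uniform on sets of size $H$. Therefore
\[
\sum_i\E\log\big(H\alpha_i(J_i)\big)=\sum_iI(J_i;\sigma\mid\text{context})\le k .
\]
The negative part of each logarithm has expectation at most one, since $x\log(1/(Hx))\le1/H$ for all $x>0$. A revealed slot contributes at least $(\log H)/2$. The expected number of revealed slots is thus at most $2(k+m)/\log H$.

Let $\mu(j,V)$ be the expected number of revealed slots that belong to block $V$ and contain $j$. By the spread condition, $\mu(j,V)\le m/(ML)$. Since $\sum\mu(j,V)\le m$, we get $\sum\mu(j,V)^2\le m^2/(ML)$.

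The quantity in the claim is $\sum\mu(j,V)\one[(j,V)\text{ is special}]$. Its coefficients do not depend on the labels, so its mean is at most $2(k+m)/(t\log H)$. By Hoeffding's inequality, it exceeds its mean by one with probability at most
\[
\exp(-2ML/m^2)\le\exp(-2MZ^6).
\]
Up to isomorphism there are at most $N$ abelian groups of order $N$. So there are at most $2^{2Z^5}\cdot2^{MZ^5}$ deterministic sketches of size at most $Z^5$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Fix labels and signs for which the conclusions of all three claims hold. Take a sketch of size $k$ that $\eps$-estimates cuts. We show that $k=\Omega(m\log H)$, which is the stated bound. Since $m\log H\le Z^5$, we may assume $k\le Z^5$.

By averaging, fix all randomness of the sketch and decoder so that, with probability at least $1/2$, the filling is regular and all estimates are correct. From the context and $\sigma$, choose a regular filling for which the decoder's estimates are correct, if there is one. For each block, list the special terms of this filling. If there is no such filling, leave the lists empty. Each list has at most $2q$ entries. By Claim~\ref{clm:separate}, the expected number of special slots whose content is on the list of their block is at least $Bq/8$.

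The lists are functions of the context and $\sigma$. A given slot is therefore listed without being revealed with probability at most $2qH^{-1/2}$. The expected number of such slots is at most $2qmH^{-1/2}\le1$. Claim~\ref{clm:reveal} now gives
\[
\frac{Bq}{8}\le2+\frac{2(k+m)}{t\log H}.
\]
Since $Bq\ge32$ and $\log H\ge64$, this yields $k\ge m\log(H)/64$.
\end{proof}

\subsection{A Frame of Ordered Hyperedges}

\begin{proof}[Proof of Theorems~\ref{thm:lower} and~\ref{thm:sub}]
Let $Z=n/\eps$ and $b=\lceil50\log Z\rceil$, so that $b\ge200$. For Theorem~\ref{thm:lower}, take $s=\lfloor r^{1/2}\rfloor$ and $d=2$. For Theorem~\ref{thm:sub}, take $s=\lfloor r^{1/3}\rfloor$ and $d=2\lceil2s/b\rceil\le6s/b$. In both cases the assumption on $r$ makes $s$ a large multiple of $b$, and $s^2d\le br/100$. Claim~\ref{clm:design} gives a $(b,d)$-scattered family $V_1,\dots,V_L$ of $s$-subsets of $[r]$, with $L\ge Z^{12}$. Its members are distinct because $b/2<s$.

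Index the dictionary by the injections $\psi:[r]\to[n]$. The support of $\psi$ is its image, and its views are the sets $\psi(V_i)$. To draw a context, choose $B=\lfloor n/(2s)\rfloor$ disjoint $s$-sets uniformly, and let $O$ be the set of remaining vertices. An injection $\psi$ is a candidate for a block $V$ if, for some $i$,
\[
\psi(V_i)=V\qquad\text{and}\qquad\psi([r]\setminus V_i)\subseteq O .
\]
Every block has the same number $H\ge L(n/4)^{r-s}$ of candidates. By symmetry, the pair $(\psi,V)$ in the spread condition is uniform over all $ML$ pairs. So this is a frame, with $Bs=\Omega(n)$ and $\log H=\Omega(r)$.

Theorem~\ref{thm:frame} assigns matroids to the views. Lemma~\ref{lem:glue} extends them to a seminorm on each support in the first case, and to a matroid in the second. The resulting lower bound is $\Omega(nr(s/b)^p/\eps^2)$, as required in both cases.

The seminorm in the first part of Lemma~\ref{lem:glue} depends only on the coordinates covered by its views. It lies between the $\ell_\infty$ and $\ell_1$ norms of those coordinates. This gives the bound $\sqrt n$ on the condition number.

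For symmetric functions, add a vertex $o$ to every support $e$. Given the matroid rank function $f$ on $e$, let $g(X)=f(X\cap e)$ if $o\notin X$, and $g(X)=f(e\setminus X)$ otherwise. This function is symmetric. When two sets agree on $o$, the submodular inequality for $g$ is the one for $f$. When they disagree, it has the form $f(Y)+f(Y')\ge f(Y\setminus Y')+f(Y'\setminus Y)$, which holds by monotonicity. On sets that avoid $o$ the values are unchanged, so the same lower bound applies.
\end{proof}

\subsection{A Frame of Polynomial Size}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We may assume $\delta<1$. Put $\gamma=\delta/3$. Let $a$ be a large even constant depending on $\delta$. By padding, which loses a constant factor, we may assume that the vertex set is $[a^2]^g$, so that $n=a^{2g}$.

A \emph{base context} is a uniformly random partition of $[a^2]$ into $a/2$ blocks of size $a$ and a remainder $O$ of size $a^2/2$. A \emph{product context} consists of $g$ independent base contexts. Its blocks are the products $V_1\times\dots\times V_g$ of base blocks. There are $B=(a/2)^g$ of them, each of size $s=a^g=\sqrt n$. The support of such a block is $\prod_i(V_i\cup O_i)$. It is disjoint from the other blocks of the context. The number $M_0$ of possible supports is at most $2^{a^2g}=n^{O_\delta(1)}$.

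For a fixed block position, the support is uniform among these $M_0$ sets. Given the support, the block is a product of independent uniform $a$-subsets of its factors. Consider two independent blocks with the same support. The size of their intersection is a product of $g$ independent copies of a variable $\xi$ with
\[
\E\binom{\xi}{i}\le\binom ai(2/a)^i\le\frac{2^i}{i!}.
\]
Thus $\E2^\xi\le e^2$, and each moment of $\xi$ is bounded independently of $a$. Let $\ell=\lceil31/\gamma\rceil$, and choose $a$ so large that $\E\xi^\ell\le a^2$ and $2\le a^{2\gamma}$. By Markov's inequality, the intersection exceeds $n^\gamma$ with probability at most $n\cdot n^{-\gamma\ell}\le n^{-30}$.

Draw $2M_0n^{13}$ independent product contexts. Say that two of them \emph{conflict} if they have blocks with the same support and with intersection larger than $n^\gamma$. A given context has a conflict with probability at most
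\[
2M_0n^{13}\cdot B^2\cdot M_0^{-1}\cdot n^{-30}\le1/2 .
\]
In some outcome, at least $M_0n^{13}$ contexts therefore have no conflict. Keep these, with the uniform distribution. The views of a support are the blocks with that support in the kept contexts. They form a $(b,2)$-scattered family for $b=2\lceil n^\gamma\rceil$. Moreover, each pair of a support and a view occurs in exactly one kept context.

Make $H=n^{13}$ copies of every support, so that $M=M_0H$. The candidates of a block are the copies of its support. Each pair $(j,V)$ then has probability at most $1/(M_0n^{13}H)$, so we have a frame with $L=n^{13}$. For large $n$ it meets the hypotheses of Theorem~\ref{thm:frame} with $\eps=1/400$. Apply the first part of Lemma~\ref{lem:glue}, giving the zero seminorm to supports without views. The lower bound is
\[
\Omega\big(Bs(s/b)^p\big)=\Omega\big(n2^{-g}\cdot n^{p/2-p\gamma}\big)=\Omega\big(n^{1+p/2-\delta}\big).
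\]
The condition number is bounded as before.
\end{proof}

\section{Streaming Algorithms}\label{sec:stream}

We prove the two parts of Corollary~\ref{cor:stream}.

\paragraph{Upper bound.} A linear sketch is maintained by adding or subtracting $g_j$ at each update. To store its randomness, we use Newman's argument \cite{New91}, as in \cite{KPS24}. There are at most $(M+1)^m$ inputs. By a Chernoff bound and a union bound, some list of $\mathrm{poly}(n)\cdot m\log M$ seeds has failure rate $1/\mathrm{poly}(n)$ on every input. The algorithm has this list as advice and stores only a random index into it.

\paragraph{Lower bound.} We model a $k$-bit algorithm as a random choice of an automaton with at most $2^k$ states, whose transitions may themselves be random. It reads updates $\pm j$. It must succeed with probability $2/3$ on every stream whose net vector is the indicator of a legal input. The following lemma, which is the reduction of Li, Nguyen and Woodruff \cite{LNW14} specialized to this model, transfers all three lower bounds. We include its proof.

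\begin{lemma}
Such an algorithm yields a linear sketch of size $k$ with success probability at least $2/3$.
\end{lemma}
\begin{proof}
Fix the automaton. Say that a state \emph{reaches} another if some stream with net vector zero leads from the first to the second with positive probability. This relation is a preorder, and we consider its terminal classes.

For a terminal class $\mathcal C$ and $x\in\mathbb Z^M$, start in $\mathcal C$, read a stream with net vector $x$, and then reach a terminal class $\mathcal D$. We claim that $\mathcal D$ depends only on $\mathcal C$ and $x$. From the state reached in $\mathcal D$, any stream with net vector $-x$ returns to $\mathcal C$, because $\mathcal C$ is terminal. From there one can move to any state of $\mathcal C$ and follow any other such route, ending in a class $\mathcal D'$. The net vector from $\mathcal D$ to $\mathcal D'$ is zero, so $\mathcal D'=\mathcal D$. Write $\mathcal D=\mathcal C+x$. This defines an action of $\mathbb Z^M$ on the terminal classes. The orbit of $\mathcal C$ is thus a quotient group of $\mathbb Z^M$ of order at most $2^k$.

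Choose a distribution that gives positive probability to every stream with net vector zero, including the empty one. It induces an aperiodic Markov chain whose recurrent classes are the terminal classes. Feed the algorithm $\ell$ independent streams from this distribution, then insert $S$, and then feed it $\ell$ more. As $\ell\to\infty$, the first part ends in a random terminal class $\mathcal C$ that does not depend on $S$. Given $\mathcal C$, the law of the final state tends to the stationary distribution on $\mathcal C+\one_S$.

The sketch draws the automaton and $\mathcal C$, and stores $\mathcal C+\one_S$. Its decoder draws a state from that stationary distribution and returns the algorithm's output. Its success probability is a limit of success probabilities of the algorithm, and so is at least $2/3$.
\end{proof}

\end{document}
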